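\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\def\eqdef{\stackrel{\text{def}}{=}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\RSE}{\textup{\texttt{ResStringEq}}}
\newcommand{\Dyck}{\textup{\texttt{Dyck}}}
\newcommand{\YES}{\textup{\small YES}}
\newcommand{\NO}{\textup{\small NO}}

\begin{document}

\title{A Short Proof of the $\Omega(n^{2/5})$ Lower Bound\\
for Testing Residual-String Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two strings over $\{0,1,*\}$ satisfy Residual-String Equality if they spell the
same binary word once their stars are ignored. Strauss, and independently
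Jackman, Palit, and Raskhodnikova, recently obtained a nearly tight lower bound
of $\Omega(n^{2/5})$ queries for problems of this kind, and thereby for testing
the $\Dyck$ languages. In both proofs the tester can align the two strings near
their ends, and most of the effort goes into bounding how far it can push this
alignment towards the middle.

We give a short, self-contained proof of the $\Omega(n^{2/5})$ bound for
Residual-String Equality in which this step is absent. In our hard instances,
the density of the non-star symbols falls linearly to zero at both ends. An
adaptive tester is then unlikely to align even one pair of symbols, and this
follows from Markov's inequality and a single union bound. The same construction
gives the $\Omega(\sqrt n)$ bound for non-adaptive testers.
\end{abstract}

\tableofcontents

\section{Introduction}

A property tester~\cite{GGR98,RS96} reads a few symbols of a long input, and must
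tell inputs that have a given property from inputs that need many changes in
order to acquire it. For example, a constant number of random comparisons tells
equal strings from strings that disagree in a constant fraction of their
positions. The task becomes much harder when the strings are interspersed with
blanks, since the tester no longer knows which positions to compare.

\begin{definition}[Residual-String Equality~\cite{FMS18}, in the terminology of~\cite{Str26}]
The \textup{\textsf{residual string}} $\mathrm{Res}(s)$ of $s\in\{0,1,*\}^n$ is
the subsequence formed by its non-star symbols. A pair $(s,s')$ of strings in
$\{0,1,*\}^n$ belongs to \RSE{} if $\mathrm{Res}(s)=\mathrm{Res}(s')$.
\end{definition}

Interest in this property comes from the language $\Dyck_m$ of well-formed
expressions over $m$ kinds of parentheses. Alon, Krivelevich, Newman, and
Szegedy~\cite{AKNS01} proved that a constant number of queries suffices for
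$m=1$ but not for $m=2$. For $m\ge2$, Parnas, Ron, and Rubinfeld~\cite{PRR03}
placed the exponent of the query complexity between $1/11$ and $2/3$. Fischer,
Magniez, and Starikovskaya~\cite{FMS18} gave a tester with $O(n^{2/5+\delta})$
queries for any constant $\delta>0$. They also reduced \RSE{} to $\Dyck_2$, and
proved a lower bound of $\Omega(n^{1/5})$ for both. The exponent was settled at
$2/5$ by the lower bounds of Strauss~\cite{Str26} and of Jackman, Palit, and
Raskhodnikova~\cite{JPR27}.

\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{Str26}.

\begin{theorem}\label{thm:main}
Every tester for \RSE{} with proximity parameter $\epsilon\le 1/200$ makes
$\Omega(n^{2/5})$ queries, even if it is adaptive and has two-sided error.
\end{theorem}

By~\cite[Lem.~2.5]{FMS18}, an $\epsilon$-tester for $\Dyck_2$ on length $4n$
yields a $\Theta(\epsilon)$-tester for \RSE{} on length $n$ with the same number
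of queries. The known consequence for parenthesis languages therefore follows as
usual.\footnote{A tester for $\Dyck_m$ also tests $\Dyck_2$. Indeed, renaming
all the additional types as the first type maps $\Dyck_m$ into $\Dyck_2$, and
does not increase the distance to a string that uses only the first two types.}

\begin{corollary}
For $m\ge2$ and a sufficiently small constant $\epsilon>0$, every
$\epsilon$-tester for $\Dyck_m$ makes $\Omega(n^{2/5})$ queries.
\end{corollary}

\paragraph{The non-adaptive setting.}
Changing one parameter in the construction recovers the other lower bound
of~\cite{Str26}.

\begin{theorem}\label{thm:nonadaptive}
Every non-adaptive tester for \RSE{} with proximity parameter
$\epsilon\le1/200$ makes $\Omega(\sqrt n)$ queries.
\end{theorem}

\paragraph{Relation to earlier work.}
We keep the framework of~\cite{PRR03,FMS18}, which also
underlies~\cite{Str26,JPR27}. Each bit is placed in one of two mirror positions,
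the bits are uniformly random, and a tester can succeed only by reading
corresponding bits of the two strings. Claims~\ref{claim:far}
and~\ref{claim:identical} are versions of standard steps in that framework. We
choose between mirror positions using coins that share one random bias
(equivalently, using a P\'olya urn). This idea is due to~\cite{JPR27}, who use
one global bias against non-adaptive testers, and a separate bias in each of
$n^{2/5}$ blocks against adaptive ones.

The new ingredient is to make the bits sparse near the ends, with a linear
density profile, and to weigh each bit that the tester finds by the inverse of
its density. This removes the blocks, the anti-concentration bound for sums of
block variables, and the entire amortized analysis of the tester's progress. Our
argument needs stars in both strings, so it does not recover the bound
of~\cite{JPR27} for their Hidden String language, in which one string has no stars.

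\subsection{Organization}
Section~\ref{sec:overview} explains the idea informally.
Section~\ref{sec:prelim} fixes the model and proves an elementary fact about
coins with a random bias. Theorem~\ref{thm:main} is proved in
Subsections~\ref{subsec:distributions} and~\ref{subsec:adaptive}, and
Theorem~\ref{thm:nonadaptive} in Subsection~\ref{subsec:nonadaptive}.

\section{Technical overview}\label{sec:overview}

The \textsf{rank} of a bit is its index in the residual string, and its
\textsf{depth} is its distance from the nearer end of the input string. A
\textsf{collision} occurs when the tester reads two bits of the same rank, one in
each string. Without a collision, two copies of one random word look exactly
like two independent random words.

\paragraph{The difficulty in the earlier proofs.}
On the instances of~\cite{Str26,JPR27}, collisions are easy to find at small
depths. The \NO{} instances must therefore have equal bits near the ends, and so
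the values of the bits carry information about the alignment in both
distributions. Both proofs follow the deepest collision found so far. They treat
separately the queries that cluster just beyond it, control the effect of
conditioning on the bits already read, and bound the expected total advance.

\paragraph{Thinning out the ends.}
Let $N\approx n/2$ be the largest depth. We place a bit at depth $d$ only with
probability $d/N$, and send it to the left or to the right by a coin of unknown
bias $\theta$. Consider a tester that looks for a collision at depths around
$pN$. With $q$ queries it finds about $qp$ bits there. Each of them has about
$p^2N$ shallower bits, and its rank depends on how many of those went left. Since
$q$ queries determine $\theta$ only up to about $1/\sqrt q$, the rank is spread
over about $p^2N/\sqrt q$ values. The expected number of collisions is thus
roughly
\[
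  \frac{(qp)^2}{p^2N/\sqrt q}\;=\;\frac{q^{5/2}}{N}.
\]
The factor $p^2$ cancels, so the ends are no better for the tester than the middle.

We can consequently let the two residual strings of a \NO{} instance be
\emph{completely independent}. It suffices to bound the collision probability on
these instances, and there the values of the bits reveal nothing about the
alignment. We simply condition on the tester's final view and take a union bound
over the pairs of bits in it.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Property testing.}
A pair of strings of length $n$ is \textsf{$\epsilon$-far} from \RSE{} if more
than $\epsilon\cdot 2n$ of its $2n$ symbols must be changed to obtain a pair in
\RSE. An \textsf{$\epsilon$-tester} is a randomized algorithm that queries
symbols of the pair, accepts each pair in \RSE{} with probability at least $2/3$,
and rejects each $\epsilon$-far pair with probability at least $2/3$. It is
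\textsf{non-adaptive} if its coins alone determine its queries.

\paragraph{Coins with a random bias.}
A \textsf{$\theta$-coin} is a bit that equals $1$ with probability $\theta$. For
integers $\alpha,\beta\ge0$, let
\[
  f_{\alpha,\beta}(t)\eqdef(\alpha+\beta+1)\binom{\alpha+\beta}{\alpha}
  t^\alpha(1-t)^\beta \qquad (0\le t\le1)
\]
be the Beta density. It integrates to $1$ by Euler's Beta integral. We need two
classical estimates.

\begin{fact}\label{fact:beta}
\leavevmode
\begin{enumerate}
\item Let $\theta\in[0,1]$ have a density bounded by $B$. Given $\theta$, let $Y$
be the sum of $m\ge0$ independent $\theta$-coins. Then $\Pr[Y=y]\le B/(m+1)$ for
every $y$.
\item If $\alpha,\beta\ge q\ge1$ and $\alpha+\beta\le3q$, then
$f_{\alpha,\beta}\le3\sqrt q$ on $[0,1]$.
\end{enumerate}
\end{fact}

\begin{proof}
For $y\in\{0,\ldots,m\}$ we have
$\Pr[Y=y]\le B\int_0^1\binom my t^y(1-t)^{m-y}\,dt=B/(m+1)$.
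For the second item, note that $f_{\alpha,\beta}$ is largest at
$t=\alpha/(\alpha+\beta)$. By Stirling's bounds
$\sqrt{2\pi k}\,(k/e)^k\le k!\le e\sqrt k\,(k/e)^k$, valid for $k\geq 1$, its
value there is at most
\[
  (\alpha+\beta+1)\cdot\frac{e}{2\pi}\sqrt{\frac1\alpha+\frac1\beta}
  \;\le\;4q\cdot\frac{e}{2\pi}\sqrt{\frac2q}\;\le\;3\sqrt q. \qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lb}

\subsection{The two distributions}\label{subsec:distributions}

Let $N\eqdef\lfloor n/2\rfloor$. For $d\in[N]$, the positions of \textsf{depth}
$d$ are $d$ and $n+1-d$. The construction has an integer parameter $b\ge0$, and
starts with three independent random objects.
\begin{itemize}
\item A set $T\subseteq[N]$ of \textsf{active} depths, which contains each $d$
independently with probability $d/N$.
\item A pair $(\theta,X)$, where $\theta$ has density $f_{b,b}$ and, given
$\theta$, the bits $X_1,\ldots,X_N$ are independent $\theta$-coins.
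\item A pair $(\theta',X')$ with the same distribution as $(\theta,X)$.
\end{itemize}
For each $d\in T$, the first string has one \textsf{slot} of depth $d$. It is at
position $d$ if $X_d=1$, and at position $n+1-d$ if $X_d=0$. The slots of the
second string are defined in the same way from $X'$ and the \emph{same} set $T$.
All other positions hold stars. Thus each string has exactly $|T|$ slots.

Number the slots of each string from left to right. For $d\in T$, the
\textsf{ranks} $R(d)$ and $R'(d)$ are the numbers of the slots of depth $d$ in the
first and second string. Counting the slots up to this one gives
\begin{equation}\label{eq:rank}
  R(d)=\sum_{h\in T,\ h<d}X_h\;+\;
  \begin{cases}
    1&\text{if }X_d=1,\\
    |\{h\in T:h\ge d\}|&\text{if }X_d=0,
  \end{cases}
\end{equation}
and the same formula holds for $R'$ with $X'$.

Finally, draw uniform words $V,V'\in\{0,1\}^N$, independently of each other and
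of everything above. The $r$-th slot of the first string receives $V_r$. The
$r$-th slot of the second string receives $V_r$ in the \YES{} pair, and $V'_r$ in
the \NO{} pair. The \YES{} pair always belongs to \RSE.

\begin{claim}[{cf.~\cite[Lem.~14]{PRR03} and~\cite[Lem.~5.4]{FMS18}}]\label{claim:far}
With probability $1-o(1)$, the \NO{} pair is $(1/200)$-far from \RSE.
\end{claim}

\begin{proof}
The size $K\eqdef|T|$ has mean $(N+1)/2\ge n/4$ and variance at most $N$. By
Chebyshev's inequality, $K\ge n/5$ with probability $1-o(1)$. Given such a $K$,
the two residual strings are independent and uniform in $\{0,1\}^K$.

If the pair is not $(1/200)$-far, then at most $k\eqdef\lfloor K/20\rfloor$
changes make the residual strings equal, because $n/100\le K/20$. In the changed
pair, match the bits of equal rank. Each change prevents at most one of the $K$
original bits of the first string from being an unchanged bit that is matched to
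an unchanged bit. Hence the original residual strings have a common subsequence
of length $K-k$. By a union bound over its locations, this has probability at
most
\[
  \binom Kk^2\,2^{-(K-k)}\le2^{(2H(1/20)-19/20)K}\le2^{-K/3}=o(1),
\]
where $H$ is the binary entropy function and $H(1/20)<0.3$.
\end{proof}

\subsection{The adaptive case}\label{subsec:adaptive}

\paragraph{Notation.}
Consider a tester that makes at most $q$ queries, where $1\le q\le N$, and fix
its coins. We let each query name a depth, and answer it with all four symbols of
that depth, two from each string. This only helps the tester (for odd $n$, the
middle position is always a star). By skipping repeated queries and adding dummy
ones, we may assume that exactly $q$ distinct depths are queried.

The \textsf{view} is the sequence of answers. A view $a$ determines the set
$Q=Q(a)$ of queried depths, and the set $F=F(a)\subseteq Q$ of depths that were
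found to be active. A run has a \textsf{collision} if $R(i)=R'(j)$ for some
$i,j\in F$, where $i=j$ is allowed. We write $\Pr_{\mathrm Y}$ and
$\Pr_{\mathrm N}$ for probabilities over runs on the \YES{} pair and on the \NO{}
pair.

\begin{claim}\label{claim:identical}
$\Pr_{\mathrm N}[\textup{reject}]\le\Pr_{\mathrm Y}[\textup{reject}]
+\Pr_{\mathrm N}[\textup{collision}]$.
\end{claim}

\begin{proof}
We show that, for each $a$, the event ``the view is $a$ and there is no
collision'' is equally likely in the two runs. Fix $T,X,X'$, and hence the slots
and their ranks. If the slots at the depths in $Q(a)$ are not as shown in $a$, or
if $R(i)=R'(j)$ for some $i,j\in F(a)$, then the event is impossible in both runs.
Otherwise, in both pairs, the $2|F(a)|$ slots at these depths hold independent
uniform bits, so the event has probability $4^{-|F(a)|}$. Summing over the
rejecting views gives
$\Pr_{\mathrm N}[\text{reject and no collision}]\le\Pr_{\mathrm Y}[\text{reject}]$.
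\end{proof}

The theorem thus comes down to a statement about the \NO{} pair alone.

\begin{lemma}\label{lem:collision}
If $b=q$ and $N\ge20q^2$, then
$\Pr_{\mathrm N}[\textup{collision}]\le\frac1{10}+2400\cdot\frac{q^{5/2}}N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and suppose that a tester makes at most
$q\eqdef\lfloor n^{2/5}/100\rfloor$ queries. Set $b=q$. For every fixing of the
tester's coins, Lemma~\ref{lem:collision} bounds the collision probability by
$1/5$. Averaging Claim~\ref{claim:identical} over the coins, the tester rejects
the \NO{} pair with probability at most $1/3+1/5=8/15$. By
Claim~\ref{claim:far}, however, it must do so with probability at least $2/3-o(1)$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:collision}}

Throughout this proof the input is the \NO{} pair. We first describe exactly what
the tester learns.

\begin{claim}\label{claim:conditioning}
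Condition on any possible value of the first $k\le q$ answers. Let $Q$ be the set
of depths queried so far, and let $F\subseteq Q$ be the active ones. Then:
\begin{enumerate}
\item The objects $T$, $(\theta,X)$ and $(\theta',X')$ are still independent, and
the depths $h\notin Q$ are still active independently with probabilities $h/N$.
\item The density of $\theta$ is at most $3\sqrt q$ and, given $\theta$, the bits
$(X_h)_{h\notin Q}$ are independent $\theta$-coins. The same holds for
$(\theta',X')$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $x,x'\in\{0,1\}^F$ record on which side the answers show each slot. Given
$T,\theta,X,\theta',X'$, all slots of the \NO{} pair hold independent uniform
bits. So the probability of getting these answers is $4^{-|F|}$ if
\[
  T\cap Q=F,\qquad (X_h)_{h\in F}=x,\qquad (X'_h)_{h\in F}=x',
\]
and is $0$ otherwise. For our three objects, conditioning on the answers is
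therefore the same as conditioning on these three events, in which $Q$ and $F$
are fixed sets. Each event concerns a different object, and the first item
follows.

The second event multiplies the density of $\theta$ by $t^\ell(1-t)^{|F|-\ell}$
(up to normalization), where $\ell$ is the number of ones in $x$. Given $\theta$,
it has no effect on the other coins. Since $b=q$, the new density is
$f_{q+\ell,\,q+|F|-\ell}$, which is at most $3\sqrt q$ by
Fact~\ref{fact:beta}(2). The same reasoning applies to $(\theta',X')$.
\end{proof}

The next claim bounds the probability that a given pair of observed slots collides.

\begin{claim}\label{claim:pair}
For every possible view $a$, and all $i,j\in F(a)$ with $i,j\ge2q$,
\[
  \Pr\big[R(i)=R'(j)\;\big|\;\textup{the view is }a\big]
  \;\le\;\frac{24\sqrt q}{N}\cdot\frac Ni\cdot\frac Nj .
\]
\end{claim}

We first deduce the lemma. Define the \textsf{weight} of a view by
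\[
  W(a)\eqdef\sum_{d\in F(a)}\frac Nd .
\]
Whatever the previous answers, a query to a new depth $d$ adds $N/d$ to the
weight with probability $d/N$, by Claim~\ref{claim:conditioning}(1), and adds
nothing otherwise. So the expected weight is exactly $q$. By Markov's inequality,
the weight exceeds $10q$ with probability at most $1/10$.

Now let $a$ be a possible view with $W(a)\le10q$. Every $d\in F(a)$ has
$N/d\le10q$, and so $d\ge N/(10q)\ge2q$. Summing Claim~\ref{claim:pair} over all
$i,j\in F(a)$, we obtain
\[
  \Pr\big[\text{collision}\;\big|\;\text{the view is }a\big]
  \;\le\;\frac{24\sqrt q}{N}\cdot W(a)^2\;\le\;2400\cdot\frac{q^{5/2}}N .
\]
This proves Lemma~\ref{lem:collision}, given the claim.

\begin{proof}[Proof of Claim~\ref{claim:pair}]
All probabilities are conditioned on the view $a$. We assume that $i\ge j$; the
other case is the same with the two strings exchanged. Let
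\[
  U\eqdef[i-1]\setminus Q\qquad\text{and}\qquad m\eqdef|T\cap U| .
\]
Condition further on $T$ and $X'$, which fixes $R'(j)$ and $m$. The view fixes
$X_h$ for every $h\in T\cap Q$, including $h=i$. By Eq.~\eqref{eq:rank}, $R(i)$ is
then a constant plus $\sum_{h\in T\cap U}X_h$. Hence
Claim~\ref{claim:conditioning} and Fact~\ref{fact:beta}(1) give
\begin{equation}\label{eq:givenT}
  \Pr\big[R(i)=R'(j)\;\big|\;T,X'\big]\le\frac{3\sqrt q}{m+1}.
\end{equation}

We now average over $T$. By Claim~\ref{claim:conditioning}(1), $m$ is a sum of
independent bits, with mean $\mu\eqdef\sum_{h\in U}h/N$. Since $i\in Q$, the set
$U$ consists of at least $i-q\ge i/2$ distinct positive integers. Thus
$\mu\ge (i/2)^2/(2N)\ge ij/(8N)$, and
\begin{equation}\label{eq:average}
  \E\Big[\frac1{m+1}\Big]
  =\int_0^1\E\big[(1-t)^m\big]\,dt
  =\int_0^1\prod_{h\in U}\Big(1-\frac{th}N\Big)\,dt
  \le\int_0^1e^{-\mu t}\,dt
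  \le\frac1\mu\le\frac{8N}{ij}.
\end{equation}
Together, Eqs.~\eqref{eq:givenT} and~\eqref{eq:average} give the claimed bound
$24\sqrt q\cdot N/(ij)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{On the non-adaptive case}\label{subsec:nonadaptive}

The factor $\sqrt q$ above is the price of conditioning on up to $q$ coins. When
the queries are fixed in advance, it is enough to condition on one.

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
Let $n$ be large, let $q\eqdef\lfloor\sqrt n/300\rfloor$, and set $b=0$, so that
$\theta$ and $\theta'$ are uniform in $[0,1]$. Fixing the coins of a non-adaptive
$q$-query tester fixes $Q$. The weight $W=\sum_{d\in F}N/d$ of $F=T\cap Q$ has
mean $q$, so $W\le10q$ except with probability $1/10$. Condition on a value of
$F$ with $W\le10q$, but not on the rest of the view. As before, all depths in $F$
are at least $N/(10q)\ge2q$.

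Take $i,j\in F$, say with $i\ge j$, and define $m$ as in the proof of
Claim~\ref{claim:pair}. Condition further on $T$, $X'$ and the single coin $X_i$.
The density of $\theta$ is now $2t$ or $2(1-t)$. By Eq.~\eqref{eq:rank}, $R(i)$ is
a constant plus the sum of $|T\cap[i-1]|\ge m$ bits, which given $\theta$ are
independent $\theta$-coins. By Fact~\ref{fact:beta}(1), it equals $R'(j)$ with
probability at most $2/(m+1)$. Conditioning on $F$ does not affect
$T\setminus Q$, so Eq.~\eqref{eq:average} applies and gives
$\Pr[R(i)=R'(j)\mid F]\le16N/(ij)$. The sum over all $i,j\in F$ is at most
$16W^2/N$, and therefore
\[
  \Pr\nolimits_{\mathrm N}[\text{collision}]\le\frac1{10}+\frac{1600\,q^2}N\le\frac15 .
\]
Claims~\ref{claim:far} and~\ref{claim:identical} now give the same contradiction
as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
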